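\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title[Dihedral algebras of degree five]
{\textbf{Dihedral algebras of degree five are cyclic: a telescoping proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matzri \cite{Mat}, building on work of Rowen and Saltman \cite{RS},
showed that dihedral division algebras of degree five are cyclic over
every field. Belmans and Van den Bergh \cite{BV} have since removed
the dihedral hypothesis. We give a simpler proof of Matzri's theorem.
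We write down a noncentral element and check, with one determinant
and one telescoping sum, that its fifth power is central. The
argument uses no roots of unity and no descent for cubic forms, and
it is the same in all characteristics.
\end{abstract}

\maketitle

\section{\textbf{Mathematical background}}

Throughout, $F$ is an arbitrary field. Standard facts about central
simple algebras can be found in \cite{Alb} or \cite{GS}.

\begin{defn}
Let $D$ be an $F$-central division algebra of degree $5$. We call $D$
\emph{cyclic} if some maximal subfield is cyclic Galois over $F$. We
call $D$ \emph{dihedral}, or \emph{split by $D_5$}, if it has a
separable maximal subfield whose Galois closure over $F$ has group
$$D_5=\langle\sigma,\tau : \sigma^5=\tau^2=1,\
\tau\sigma\tau=\sigma^{-1}\rangle .$$
\end{defn}

\begin{rem}
It is equivalent to ask that some Galois extension $E/F$ with group
$D_5$ split $D$. Indeed, as $[E:E^{\langle\tau\rangle}]=2$ is prime
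to $5$, the quintic field $E^{\langle\tau\rangle}$ then splits $D$
too, and so embeds in $D$.
\end{rem}

Besides the Skolem--Noether theorem, the proof of cyclicity quotes
one classical result, which is also the starting point of \cite{Mat}
and \cite{BV}.

\begin{thm}[Albert's criterion, {\cite[Chapter XI, \S4]{Alb}}]
\label{albert}
An $F$-central division algebra $D$ of prime degree $p$ is cyclic if
and only if $y^p\in F$ for some $y\in D\setminus F$.
\end{thm}

\section{\textbf{Two preliminary results}}

The setting of this section, and its first lemma, come from Rowen and
Saltman \cite{RS}; see also \cite[\S2]{Mat}. We prove all that we use.

Let $D$ be a dihedral division algebra of degree $5$ over $F$. Fix a
maximal subfield $K$ with Galois closure $E$, where $\Gal(E/F)=D_5$
and $K=E^{\langle\tau\rangle}$. For $k\in K$ and
$i\in\mathbb Z/5\mathbb Z$ write $k_i=\sigma^i(k)$. Then
$$\tau(k_i)=k_{-i},\qquad \Tr(k)=\sum_i k_i,\qquad \N(k)=\prod_i k_i,$$
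where $\Tr$ and $\N$ are the trace and norm of $K/F$. If $k\notin F$,
the five $k_i$ are distinct.

Put $L=E^{\langle\sigma\rangle}$, a quadratic extension of $F$. The
$L$-central simple algebra $D'=D\otimes_F L$ contains
$K\otimes_F L=E$. Its automorphism $1\otimes\tau$ has fixed ring $D$
and agrees with $\tau$ on $E$, so we call it $\tau$ as well.

\begin{lem}\label{beta}
There is an invertible $\beta\in D'$ such that
$\tau(\beta)=\beta^{-1}$ and $\beta^{-1}e\beta=\sigma(e)$ for all
$e\in E$.
\end{lem}

\begin{proof}
Skolem--Noether gives an invertible $b\in D'$ with
$b^{-1}eb=\sigma^3(e)$ for all $e\in E$. Applying $\tau$ and using
$\tau\sigma^3=\sigma^{-3}\tau$, we find
$\tau(b)e\tau(b)^{-1}=\sigma^3(e)$ for all $e\in E$. Since
$\sigma^6=\sigma$, the element $\beta=b\,\tau(b)^{-1}$ has both
properties.
\end{proof}

Regard $D'$ as a right $E$-vector space, of dimension $5$. For
$k\in K\setminus F$, the relations $k\beta^i=\beta^ik_i$ show that
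$1,\beta,\dots,\beta^4$ are eigenvectors of left multiplication by
$k$ with distinct eigenvalues, so they form a basis. Thus
$\gamma=\beta^5$, which commutes with $E$ and $\beta$, lies in the
center $L$. As $\tau(\gamma)=\gamma^{-1}$, we have
$\gamma+\gamma^{-1}\in F$.

\begin{lem}\label{poly}
Let $m\in K^\times$ and $y=(\beta+\beta^{-1})m^{-1}$. Then
$y\in D\setminus F$, and $y$ is a root of
\begin{equation}\label{charpoly}
X^5-\Bigl(\sum_i\frac1{m_im_{i+1}}\Bigr)X^3+\frac{\Tr(m)}{\N(m)}\,X
-\frac{\gamma+\gamma^{-1}}{\N(m)}\ \in F[X].
\end{equation}
\end{lem}

\begin{proof}
The element $y$ is fixed by $\tau$, so it lies in $D$. With
$k=m^{-1}$ we have $y\beta^i=(\beta^{i+1}+\beta^{i-1})k_i$. Hence
left multiplication by $y$ has matrix
$$Y=\begin{pmatrix}
0&k_1&0&0&\gamma k_4\\
k_0&0&k_2&0&0\\
0&k_1&0&k_3&0\\
0&0&k_2&0&k_4\\
\gamma^{-1}k_0&0&0&k_3&0
\end{pmatrix}.$$
This matrix is not scalar, so $y\notin F$.

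View the indices as the vertices of a pentagon. A permutation
contributes to $\det(X-Y)$ only if it sends each vertex to itself or
to a neighbor. These permutations and their contributions are:
\begin{itemize}
\item the identity, giving $X^5$;
\item the swap of two neighbors $i,i+1$, giving $-k_ik_{i+1}X^3$;
\item two disjoint such swaps, with $i$ fixed, giving
$\N(k)k_i^{-1}X$;
\item the rotations $i\mapsto i\pm1$, giving $-\N(k)\gamma^{\pm1}$.
\end{itemize}
The sum is \eqref{charpoly}, whose coefficients are fixed by $\sigma$
and $\tau$. The Cayley--Hamilton theorem finishes the proof.
\end{proof}

\section{\textbf{Cyclicity in degree five}}

It remains to make the coefficients of $X^3$ and $X$ vanish. The idea
is to choose $m$ so that the first of them is a telescoping sum.

\begin{prop}\label{tel}
There is an $m\in K^\times$ with
$$\Tr(m)=0\qquad\text{and}\qquad\sum_i\frac1{m_im_{i+1}}=0 .$$
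\end{prop}

\begin{proof}
Take any $u\in K\setminus F$ and form the nonzero elements
$$g=(u_1-u_2)(u_3-u_4),\qquad \Delta=\prod_i(u_i-u_{i+1}).$$
Since $\tau(g)=(u_4-u_3)(u_2-u_1)=g$, we have $g\in K^\times$. The
product $g_ig_{i+1}$ consists of the four factors of $\Delta$ other
than $u_i-u_{i+1}$, so
$$\frac{\Delta}{g_ig_{i+1}}=u_i-u_{i+1}.$$
These five differences add up to $0$. So if $\Tr(g)=0$, take $m=g$.

Otherwise replace $u$ by $u-\Tr(ug)/\Tr(g)$, which changes neither
$g$ nor $\Delta$. Now $m=ug$ is nonzero and has trace $0$, and the
five elements
$$\frac{\Delta}{m_im_{i+1}}=\frac{u_i-u_{i+1}}{u_iu_{i+1}}
=\frac1{u_{i+1}}-\frac1{u_i}$$
again add up to $0$.
\end{proof}

\begin{thm}[Matzri]\label{main}
Over any field $F$, every dihedral division algebra $D$ of degree $5$
is cyclic.
\end{thm}

\begin{proof}
Take $m$ as in Proposition \ref{tel}. By Lemma \ref{poly}, the
element $y=(\beta+\beta^{-1})m^{-1}$ lies in $D\setminus F$ and
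satisfies $y^5=(\gamma+\gamma^{-1})/\N(m)\in F$. Apply Theorem
\ref{albert}.
\end{proof}

\begin{rem}
Let $\rho$ be a primitive fifth root of unity. For $\rho\in F$ the
theorem is due to Rowen and Saltman \cite{RS}. Mammone and Tignol
\cite{MT} gave another proof, which also treats characteristic $5$.
For $[F(\rho):F]=2$ see \cite{HKRT} and \cite[Theorem 13.6]{Vis}.

The closest argument to ours is Matzri's. He looks for a solution
among the inverses of the elements $y$ above, and the reduction to
two equations in $m$ is his. He writes the second as a cubic form
\cite[\S\S3, 4.2]{Mat}. To solve them he adjoins $\rho$, takes the
solution constructed in \cite{RS}, and brings it down through up to
two quadratic extensions by a descent theorem for zeros of cubic
forms. Characteristic $5$ is treated separately. Proposition
\ref{tel}, which is the new step here, replaces all of this. Reading
the coefficients off the matrix $Y$ also avoids Newton's identities
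and the specialization argument that accompanies them in positive
characteristic.
\end{rem}

\begin{rem}
Theorem \ref{main} also follows from the theorem of Belmans and Van
den Bergh \cite{BV} that all division algebras of degree $5$ are
cyclic, which we do not reprove. They normalize a Brauer factor set
by Galois descent, express the third coefficient of a characteristic
polynomial through an alternating trilinear form $T$ on $K$, and
construct a plane $W\subset\ker\Tr$ with $T(W,W,K)=0$. Here the
normalization shrinks to Lemma \ref{beta}, and neither $T$ nor the
construction of $W$ is needed. We do share the idea of their last
step \cite[Lemma 6]{BV}, which they adapt from Haile \cite{Hai}: one
linear trace condition can be met by letting a denominator vary in a
plane. Our plane is simply $Fg+Fug$.
\end{rem}

\section{\textbf{Two consequences}}

\subsection{\textbf{Quasi-symbols of degree $5$}}
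For completeness we include Matzri's application to the $5$-torsion
subgroup ${}_5\!\Br(F)$ of the Brauer group. The deduction is not
new. The generators below are those of Merkurjev \cite{Mer}, called
quasi-symbols in \cite{Vis}, and Matzri observed that those not
already known to be cyclic are dihedral.

Two more results are quoted. In characteristic $p$, the $p$-torsion
of the Brauer group is generated by cyclic algebras of degree $p$
\cite[Chapter VII]{Alb}, \cite[\S9.1]{GS}. Over a field containing a
primitive $p$-th root of unity $\rho$, it is generated by the symbols
$(a,b)_\rho$, defined by $x^p=a$, $z^p=b$, $xz=\rho zx$; this is the
Merkurjev--Suslin theorem \cite{MS}.

\begin{thm}[Matzri]
For every field $F$, the classes of cyclic algebras of degree $5$
generate ${}_5\!\Br(F)$.
\end{thm}

\begin{proof}
We may suppose the characteristic is not $5$. Let $F'=F(\rho)$ and
$G=\Gal(F'/F)=\langle\pi\rangle$, with $\pi(\rho)=\rho^r$. Since
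$|G|$ divides $4$, restriction identifies ${}_5\!\Br(F)$ with the
$G$-invariants of ${}_5\!\Br(F')$. Also, $\pi$ is diagonalizable on
the $\mathbb F_5$-space $F'^\times/F'^{\times5}$, and its eigenvalues
are powers of $r$. So ${}_5\!\Br(F')$ is generated by symbols
$(a,b)_\rho$ in which $a,b$ are eigenvectors, with eigenvalues $i,j$
say. The automorphism $\pi$ sends such a class to
$(a^i,b^j)_{\rho^r}$, that is, multiplies it by $ij/r$. The
invariants are therefore generated by the symbols with $ij=r$.

Take a nonzero such symbol, and let $D$ be the corresponding division
algebra over $F$. One of $i,j$ equals $\pm r$: if $r=\pm1$ both do,
and if $r=\pm2$ they cannot both be $\pm1$. By symmetry, assume
$i=\pm r$.

The field $M=F'(\alpha)$, where $\alpha^5=a$, splits $D$ and is
Galois over $F$. Its group is $\langle\sigma\rangle\rtimes H$, where
$\sigma$ fixes $F'$, $\sigma(\alpha)=\rho\alpha$, and $H\cong G$ is a
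Sylow $2$-subgroup. Lift $\pi$ to $H$. From
$\pi(\alpha)\in F'\alpha^i$ we get
$\pi\sigma\pi^{-1}=\sigma^{r/i}=\sigma^{\pm1}$. Thus the quintic
extension $K=M^H$ of $F$ is cyclic or has Galois closure with group
$D_5$. As $[M:K]$ is prime to $5$, the field $K$ splits $D$. So $D$
has degree $5$ and contains $K$, and it is cyclic either by
definition or by Theorem \ref{main}.
\end{proof}

\subsection{\textbf{An explicit solution}}
In \cite[\S\S4.2--4.3]{Mat} an element with central fifth power is
computed by carrying out the descent from $F(\rho+\rho^{-1})$. Our
proof gives a formula in the conjugates of any generator of $K$. We
return to the notation of Section 2.

\begin{cor}
Let $u\in K\setminus F$ and $g=(u_1-u_2)(u_3-u_4)$. Put $h=1$ if
$\Tr(g)=0$, and $h=u-\Tr(ug)/\Tr(g)$ otherwise. Then
$y=(\beta+\beta^{-1})(hg)^{-1}$ lies in $D\setminus F$, and
$$y^5=\frac{\beta^5+\beta^{-5}}{\N(h)\prod_i(u_i-u_{i+1})^2}\in F .$$
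\end{cor}

\begin{proof}
The element $m$ constructed in Proposition \ref{tel} is $hg$, and
$\N(g)=\Delta^2$. Substitute in Lemma \ref{poly}.
\end{proof}

\end{document}
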